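\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the 2D Onsager theorem\\ with prescribed energy%
\thanks{Mathematics Subject Classification: 35Q31, 35A02, 35D30, 76B03.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
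\maketitle

\begin{abstract}
Onsager predicted that Euler flows of H\"older exponent below $\frac13$ can
lose energy. On the two-dimensional torus, Giri and Radu constructed
nonconservative flows in this range by a Newton--Nash iteration. Du, Li and Ye
then showed that the energy can be any smooth positive function of time, and
that wild initial data are dense. They added to that iteration a gluing step,
staircase traveling waves and a fixed-point argument for the energy.

We give a short, self-contained proof of both results of Du, Li and Ye. It uses
none of these four devices. At each stage we solve one linear system of damped
transport equations on the whole time interval. Its solution determines the
amplitudes of two waves, which cancel the Reynolds stress and supply the
missing energy.
\end{abstract}

\noindent\textit{Keywords}: Onsager's conjecture; dissipative solutions;
Euler equations; convex integration.

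\tableofcontents

\section{Introduction and main results}

This paper concerns the kinetic energy of weak solutions to the incompressible
Euler equations
\begin{equation}\label{e:E}
\left\{
\begin{aligned}
\partial_t v+\div(v\otimes v)+\nabla p&=0,\\
\div v&=0
\end{aligned}
\right.
\end{equation}
on $\TT^2\times[0,T]$, where $\TT^2=\mathbb R^2/\mathbb Z^2$. The unknowns are
the velocity $v$ and the pressure $p$.

The conjecture that grew out of Onsager's paper \cite{Ons} has two parts:
\begin{enumerate}
\item[(a)] for $\gamma>\frac13$, weak solutions of class $C^\gamma$ have
constant energy;
\item[(b)] for $\gamma<\frac13$, some weak solutions of class $C^\gamma$
dissipate energy.
\end{enumerate}
After work of Eyink \cite{Eyi}, Constantin, E and Titi \cite{CET} proved (a) in
every dimension. The earliest nonconservative solutions are due to Scheffer
\cite{Sch} and Shnirelman \cite{Shn}. De Lellis and Sz\'ekelyhidi
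\cite{DS09,DS13} brought convex integration to the problem and obtained
continuous dissipative solutions. In three dimensions the exponent was raised
to $\frac15-$ in \cite{Ise17,BDIS}. Isett \cite{Ise18} reached $\frac13-$ by
combining a gluing procedure with the Mikado flows of Daneri and Sz\'ekelyhidi
\cite{DaS}, and Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV}
prescribed the energy at this regularity.

Mikado flows rely on disjoint tubes in different directions, which do not exist
in the plane. Giri and Radu \cite{GR} reached $\frac13-$ on $\TT^2$ by
separating the directions in time, following an idea of Cheskidov and Luo
\cite{CL22,CL23}, and removing the resulting errors by a sequence of Newton
steps. Their method has since been applied to the SQG equation \cite{DGR,IL},
to stochastic Euler flows \cite{LZ} and to compressible flows \cite{MQ}. They
asked in \cite[Remark 2.3]{GR} whether the energy can be prescribed in two
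dimensions. Du, Li and Ye answered this question with the following theorem.

\begin{thm}[Du--Li--Ye \cite{DLY}]\label{main0}
Fix $T>0$, $\gamma\in(0,\frac13)$ and a smooth positive function $e$ on
$[0,T]$. The system \eqref{e:E} has a distributional solution $(v,p)$ with
$v\in C^\gamma(\TT^2\times[0,T])$, $p\in C(\TT^2\times[0,T])$ and
\[
\int_{\TT^2}|v(x,t)|^2\dd x=e(t)\qquad\text{for every }t\in[0,T].
\]
\end{thm}

Our purpose is to give a simpler proof. A strictly decreasing $e$ yields part
(b) on $\TT^2$, and hence on $\TT^d$ for all $d\ge2$.

The construction runs forward in time, so it also gives the second theorem of
\cite{DLY} with little extra work. The following notion is taken from Daneri,
Runa and Sz\'ekelyhidi \cite{DRS}.

\begin{defn}\label{wild}
A divergence-free field $v^{\rm in}\in C^\gamma(\TT^2)$ is a \emph{wild initial
datum in $C^\gamma$} if it is the initial value of infinitely many weak
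solutions $v$ of \eqref{e:E} on $[0,T]$ that are bounded in $C^\gamma(\TT^2)$
uniformly in time and satisfy $\|v(t)\|_{L^2}\le\|v^{\rm in}\|_{L^2}$ for
all $t$.
\end{defn}

\begin{thm}[Du--Li--Ye \cite{DLY}]\label{main1}
Let $0<\gamma'<\gamma<\frac13$. Every divergence-free field in
$C^\gamma(\TT^2)$ is a limit in $C^{\gamma'}(\TT^2)$ of wild initial data in
$C^\gamma$.
\end{thm}

\begin{rem}
We quote no result from the convex integration literature. Besides the
classical inequalities listed in Appendix~\ref{app}, the only outside input is
the global regularity of smooth two-dimensional Euler flows, and it is needed
only for Theorem~\ref{main1}.
\end{rem}

\section{Overview of the approach}

This section is informal. Suppose that $v$ solves \eqref{e:E} up to an error
$\div R$, that $v$ and $R$ have frequency $\lambda$, and that $R$ is somewhat
smaller than the missing energy $\delta$. A wave of frequency
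$\kappa\gg\lambda$, with amplitude $a$ and velocity along $\xi$, exerts the
mean stress $a^2\xi\otimes\xi$. Up to pressure, two directions $\xi_1,\xi_2$
suffice to cancel $R$, but the two waves must not overlap. They are therefore
switched on in turn, at a rate $\mu\gg\|\nabla v\|_0$, by cutoffs $G_1,G_2$
with disjoint supports. A small corrector $w$ must then absorb the part of $R$
that is not being cancelled at the moment.

In \cite{GR,DLY} the amplitudes are computed from $R$, and $w$ is then found by
solving the linearized Euler equations on short time intervals. Cutting $w$ off
in time creates a new stress, which calls for new waves and a new corrector.
The number of these Newton steps tends to infinity as $\gamma\to\frac13$. In
\cite{DLY} the energy is matched by a further iteration around this one.

We reverse the dependence and \emph{compute the amplitudes from the corrector}.
Write $w$, up to a gradient, as $\div\sum_k z_k\,\xi_k\otimes\xi_k$. Let $R_k$
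be the component of $R$ along $\xi_k\otimes\xi_k$, and let
$D_t=\partial_t+v\cdot\nabla$. To leading order, the stress is cancelled if
\[
D_tz_k+R_k+a_k^2=c,
\]
where $c$ is any constant, since a constant stress exerts no force. Choosing
$a_k^2=\mu G_k^2z_k$ turns this condition into
\begin{equation}\label{model}
D_tz_k+\mu G_k^2z_k=c-R_k .
\end{equation}
Thus $z_k$ accumulates stress while wave $k$ is off and releases it while the
wave is on. Equation \eqref{model} has three useful properties.
\begin{enumerate}
\item It is damped at the mean rate $\mu$, which dominates the stretching by
$v$. So $z_k$ stays of size $c/\mu$ for all time, and $w$ is never cut off.
\item If $c\ge2\|R_k\|_0$, then $z_k$ is positive by the maximum principle, so
$a_k$ is well defined.
\item The equation itself bounds $D_tz_k$. No estimate for $D_tR$ is needed.
\end{enumerate}
The phases are also defined for all time by damped equations. Each phase is
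transported while its own wave is on, and relaxes toward a linear function
while the other wave is on.

To prescribe the energy, we take $G_k=g_k(\mu t-x_1)$ and $\xi_1=(1,0)$, and
add $h(t)G_1^2$ to $a_1^2$. To leading order this adds $h(t)$ to the energy at
every time, while the added force $\div(hG_1^2\,\xi_1\otimes\xi_1)$ is a
gradient. The required $h(t)$ is an affine function of $z(t)$, so the system
for $z$ remains linear.

Two main errors are left. The corrector contributes $(\delta\lambda/\mu)^2$,
and the switching contributes $\mu\delta^{1/2}/\kappa$. For
$\mu=\delta^{1/2}\lambda^{2/3}\kappa^{1/3}$ both equal
$\delta(\lambda/\kappa)^{2/3}$, which gives the exponent $\frac13$.

Several ingredients are borrowed. Switching with a corrector comes from
\cite{CL22,CL23,GR}. The use of the linearized Euler operator, the value of
$\mu$, and the transport of the waves by the corrected velocity are from
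\cite{GR}. Transported phases go back to \cite{Ise17,BDIS}, and transport
estimates for a potential of the velocity to \cite{Ise18,BDSV}. Space-dependent
cutoffs were used to prescribe the energy in \cite{BDSV}. Traveling cutoffs,
suggested in \cite[Remark 2.3]{GR}, were implemented in \cite{DLY}. From
\cite{DLY} we also take the starting shear flow, the inclusion of
$\int v\cdot w$ in the energy balance, and the plan of Section~\ref{s:wild}.
Frequency-localized iterates appear in \cite{BSV}, and the damping resembles
nudging in data assimilation \cite{AOT}. To our knowledge, the damped equations
for the amplitudes and the phases are new in this setting.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{s:con} states the iteration proposition, deduces
Theorem~\ref{main0}, and proves the proposition. Section~\ref{s:wild} contains
the proof of Theorem~\ref{main1}. The appendix lists the classical inequalities
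that we use.

\medskip
\noindent\textbf{Notation.}
We write $\|f\|_0$ for the supremum of $|f|$ on $\TT^2\times[0,T]$, and
$\|f\|_1=\|f\|_0+\|\nabla f\|_0$. Unmarked integrals are over $\TT^2$. A
function has \emph{frequency at most $\lambda$} if its spatial Fourier
coefficients vanish for $|n|>\lambda$. Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\nabla^\perp=J\nabla,\qquad \curl=\nabla^\perp\cdot{} .
\]
The divergence of a matrix is taken row by row. For a vector field $f$, the
matrices $\nabla f$ and $\nabla^\perp f$ have rows $\nabla f_i$ and
$\nabla^\perp f_i$. We write $f\equiv\tilde f$ if $f-\tilde f$ is the gradient
of a smooth periodic function. For a matrix field $M$, the Hodge decomposition
reads
\begin{equation}\label{hodge}
\div M=\nabla^\perp\QQ M+\nabla\Pi M,\qquad
\QQ=\Delta^{-1}\curl\div,\quad \Pi=\Delta^{-1}\div\div .
\end{equation}

\section{The construction of dissipative weak solutions}\label{s:con}

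\subsection{Iteration proposition}

We work with smooth solutions on $\TT^2\times[0,T]$ of the relaxed system
\begin{equation}\label{ER}
\partial_tv_q+\div(v_q\otimes v_q)\equiv\div R_q,\qquad \div v_q=0 .
\end{equation}
The matrix $R_q$ need not be symmetric or trace-free. The pressure hidden in
\eqref{ER} is $p_q=\Pi(R_q-v_q\otimes v_q)$.

Fix $0<\beta<\frac13$ and $1<b\le2$ with $3\beta b<1$. For a large number
$\lambda_0$, set
\[
\epsilon=\frac{(b-1)(1-3\beta b)}{12},\qquad
\lambda_q=\lambda_0^{b^q},\qquad \delta_q=\lambda_q^{-2\beta}.
\]
The inductive hypotheses are
\begin{align}
&v_q\text{ and }R_q\text{ have frequency at most }\lambda_q,\label{H1}\\
&\|v_q\|_1\le\lambda_q^{1-\beta},\qquad
\|R_q\|_0\le\delta_{q+1}\lambda_q^{-3\epsilon},\label{H2}\\
&\delta_{q+1}\le e(t)-\int|v_q|^2\dd x\le3\delta_{q+1}
\qquad\text{for }t\in[0,T].\label{H3}
\end{align}

\begin{prop}[Main iteration proposition]\label{p:main}
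Let $e$ be smooth with $|e'|\le E$, and let $\lambda_0$ be sufficiently large
in terms of $\beta,b,E$. If $(v_q,R_q)$ satisfies \eqref{ER}--\eqref{H3}, then
there is a pair $(v_{q+1},R_{q+1})$ that satisfies \eqref{ER}--\eqref{H3} at
level $q+1$, with
\begin{equation}\label{incr}
\|v_{q+1}-v_q\|_0\le C\delta_{q+1}^{1/2},\qquad C=C(\beta,b,E).
\end{equation}
\end{prop}

The next statement is needed only for Theorem~\ref{main1}.

\begin{prop}\label{p:causal}
For each $t_0\in(0,T]$, the restriction to $[0,t_0]$ of the pair constructed in
Proposition~\ref{p:main} depends only on the parameters and on the restrictions
of $v_q$, $R_q$ and $e$ to $[0,t_0]$.
\end{prop}

\noindent\textbf{Proposition~\ref{p:main} implies Theorem~\ref{main0}.}
Choose $\beta\in(\gamma,\frac13)$, and then $b$ so close to $1$ that
$\epsilon<\beta-\gamma$. With $m=\lceil\lambda_0^{2/3}\rceil$ and
$B(t)=\sqrt{2(e(t)-2\delta_1)}$, put
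\[
v_0=\big(B\sin(2\pi mx_2),0\big),\qquad
R_0=-\frac{B'\cos(2\pi mx_2)}{2\pi m}\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
This pair solves \eqref{ER}, and $e-\int|v_0|^2\dd x=2\delta_1$. Since
$2\beta b+3\epsilon<\frac23<1-\beta$, it satisfies \eqref{H1}--\eqref{H3} when
$\lambda_0$ is large.

Now iterate Proposition~\ref{p:main}. What follows applies to any initial pair
satisfying \eqref{ER}--\eqref{H3}. By \eqref{incr}, the sequence $v_q$
converges uniformly to some $v$, and in particular is bounded. We have
\[
\partial_tv_q=(\mathrm{Id}-\nabla\Delta^{-1}\div)
\big(\div R_q-v_q\cdot\nabla v_q\big).
\]
The field in the last bracket has frequency at most $2\lambda_q$ and size at
most a constant times $\lambda_q^{1-\beta}$. By \eqref{CZloss},
$\|\partial_tv_q\|_0\lesssim\lambda_q^{1-\beta+\epsilon}$. Interpolating with
\eqref{H2} and \eqref{incr} gives
\begin{equation}\label{holder}
\begin{aligned}
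\|v_{q+1}-v_q\|_{C^\gamma(\TT^2\times[0,T])}
&\lesssim\lambda_{q+1}^{\gamma-\beta+\epsilon},\\
\sup_t\|v_{q+1}-v_q\|_{C^\gamma(\TT^2)}
&\lesssim\lambda_{q+1}^{\gamma-\beta},
\end{aligned}
\end{equation}
where the second constant depends only on $\beta,b,E$. Hence
$v\in C^\gamma(\TT^2\times[0,T])$.

Since $R_q\to0$ uniformly, $p_q\to p=-\Pi(v\otimes v)$ in $C([0,T];L^2)$, and
$(v,p)$ solves \eqref{e:E} in distributions. The pressure is continuous because
$v\otimes v\in C([0,T];C^{\gamma/2})$ and $\Pi$ is bounded on $C^{\gamma/2}$.
Finally, \eqref{H3} gives $\int|v|^2\dd x=e(t)$. \qed

\medskip
The rest of this section proves the two propositions. Fix $q$ and abbreviate
\[
v=v_q,\qquad R=R_q,\qquad \lambda=\lambda_q,\qquad \delta=\delta_{q+1},\qquad
D_t=\partial_t+v\cdot\nabla .
\]
We use the parameters
\[
\Omega=\lambda^{1-\beta},\quad \rho=\lambda^\epsilon,\quad
\Gamma=\Big(\frac{\lambda_{q+1}}{\lambda}\Big)^{1/3},\quad
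\mu=\delta^{1/2}\lambda\Gamma,\quad
\kappa=2\pi\Big\lceil\frac{\lambda_{q+1}}{\rho}\Big\rceil .
\]
Here $\Omega$ bounds $\|v\|_1$, $\mu$ is the switching rate, $\kappa$ is the
frequency of the waves, and $\rho$ is a small power of $\lambda$ that absorbs
constants. The definitions give
\[
\rho^4=\Gamma^{1-3\beta b},\qquad \mu=\Omega\,\Gamma^{1-3\beta},\qquad
\delta_{q+2}=\delta\,\Gamma^{-6\beta b},\qquad
\Omega\delta=\lambda^{1-\beta-2\beta b}.
\]
Consequently $\rho^4\le\Gamma\le\lambda^{1/3}$, and
\begin{gather}
\Omega\le\mu\rho^{-4},\qquad \mu\delta\ge1,\qquad
\frac{\lambda}{\kappa}\le\Gamma^{-2},\qquad
\frac{\mu\delta^{1/2}}{\kappa}\le\rho\,\delta\Gamma^{-2},\label{par1}\\
\lambda^{-2}\le\delta\Gamma^{-2}=\delta_{q+2}\,\rho^{-8}.\label{par2}
\end{gather}

For $N\ge0$ and $1\le r\le\infty$, define
\[
|f|_{N,r}=\sum_{|\alpha|\le N}\lambda^{-|\alpha|}
\sup_t\|\partial_x^\alpha f(t)\|_{L^r}.
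\]
We write $f=\OO_r(A)$ if, for every $N$, we have $|f|_{N,r}\lesssim A$ once
$\lambda$ is large enough, and we put $\OO=\OO_\infty$. From now on, implicit
constants and lower bounds on $\lambda$ depend only on $\beta,b,E$ and the
number of derivatives. The proof uses boundedly many derivatives, so one choice
of $\lambda_0$ serves for all $q$.

The Leibniz and chain rules give
\[
|f\tilde f|_{N,r}\lesssim|f|_{N,\infty}|\tilde f|_{N,r},\qquad
\nabla\OO_r(A)=\OO_r(\lambda A),
\]
and $\sqrt f=\OO(\sqrt A)$ whenever $f=\OO(A)$ and $f\gtrsim A$. By
\eqref{H1}, \eqref{H2} and Bernstein's inequality,
\begin{equation}\label{data}
v,\nabla v=\OO(\Omega),\qquad R=\OO(\delta\rho^{-3}).
\end{equation}
Fix the exponent $s=2/\epsilon$. If $\mathcal S$ is a composition of operators
$\Delta^{-1}\partial_i\partial_j$, then \eqref{CZ} and \eqref{morrey} give
\begin{equation}\label{rules}
|\mathcal Sf|_{N,s}\lesssim|f|_{N,s},\qquad
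|f|_{N,\infty}\lesssim\rho\,|f|_{N+1,s}.
\end{equation}

\subsection{Traveling cutoffs and damped transport}

Fix smooth $1$-periodic functions $g_1,g_2$ with disjoint supports and
$\int_0^1g_k^2=1$. Set
\[
G_k(x,t)=g_k(\mu t-x_1),\qquad k=1,2 .
\]
Then $G_1G_2=0$ and $\int G_k^2\dd x=1$ at every time. The spatial derivatives
of $G_k$ are bounded independently of $\lambda$, and
$\|D_tG_k\|_0\lesssim\mu$. The following lemma is the only estimate for an
evolution equation that we need.

\begin{lem}[Damped transport]\label{l:damp}
Let $V$ be smooth and divergence-free with $V,\nabla V=\OO(\mu/\rho)$. Let $f$
be a smooth solution of
\[
\partial_tf+V\cdot\nabla f+\mu G_k^2f=F
\]
whose initial value is a constant $f_0$. For $N\ge0$, $1\le r\le\infty$ and
large $\lambda$,
\[
\mu|f|_{N,r}\lesssim\mu|f_0|+|F|_{N,r}.
\]
\end{lem}

\begin{proof}
Along a trajectory $X(t)$ of $V$, the function $\theta(t)=\mu t-X_1(t)$
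satisfies $\mu/2\le\theta'\le2\mu$. For $\tau\le t$ it follows that
\[
\int_\tau^t\mu g_k^2(\theta(t'))\dd t'
\ge\frac12\int_{\theta(\tau)}^{\theta(t)}g_k^2(y)\dd y
\ge\frac{\theta(t)-\theta(\tau)-1}{2}
\ge\frac{\mu(t-\tau)}4-\frac12 .
\]
The flow preserves measure, so integration along trajectories gives
\begin{equation}\label{duh}
\|f(t)\|_{L^r}\le2\|f(0)\|_{L^r}
+2\int_0^t\exp\Big(-\frac{\mu(t-\tau)}4\Big)\|F(\tau)\|_{L^r}\dd\tau .
\end{equation}
For $|\alpha|\le N$, the derivative $\partial^\alpha f$ solves the same
equation with right-hand side
\[
\partial^\alpha F-[\partial^\alpha,V\cdot\nabla]f
-\mu[\partial^\alpha,G_k^2]f .
\]
In each commutator at least one derivative falls on $V$ or on $G_k^2$. The two
commutator terms are therefore bounded in $L^r$ by a constant times
$\lambda^{|\alpha|}(\mu/\rho+\mu/\lambda)|f|_{N,r}$. Applying \eqref{duh} to
each $\partial^\alpha f$ and summing, we obtain
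\[
\mu|f|_{N,r}\lesssim\mu|f_0|+|F|_{N,r}+\rho^{-1}\mu|f|_{N,r}.
\]
For large $\lambda$ the last term is absorbed on the left.
\end{proof}

We first apply the lemma to the phases. Let
\[
n_1=(0,-1),\quad n_2=(1,-1),\qquad
\xi_1=Jn_1=(1,0),\quad \xi_2=Jn_2=(1,1).
\]
Define $\Phi_k=n_k\cdot x+\phi_k$ and $\eta_k=\nabla^\perp\Phi_k$, where the
periodic function $\phi_k$ solves
\begin{equation}\label{phase}
D_t\phi_k+\mu G_{3-k}^2\phi_k=-v\cdot n_k,\qquad \phi_k|_{t=0}=0 .
\end{equation}

\begin{lem}\label{l:phase}
We have $\eta_k=\xi_k+\OO(\rho^{-4})$ and $\|D_t\eta_k\|_0\lesssim\mu$.
\end{lem}

\begin{proof}
Lemma~\ref{l:damp} and \eqref{data} give $\mu\phi_k=\OO(\Omega)$.
Differentiating \eqref{phase},
\[
(D_t+\mu G_{3-k}^2)\partial_j\phi_k
=-\partial_jv\cdot(n_k+\nabla\phi_k)-\mu\phi_k\,\partial_j(G_{3-k}^2).
\]
A second application of the lemma gives
$\mu|\nabla\phi_k|_{N,\infty}\lesssim\Omega(1+|\nabla\phi_k|_{N,\infty})$.
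Since $\Omega\le\mu\rho^{-4}$, we get $\nabla\phi_k=\OO(\rho^{-4})$. The
displayed equation then bounds $D_t\nabla\phi_k$.
\end{proof}

\subsection{The corrector and the energy}

We begin with two identities. For a divergence-free field $V$, let
\[
\LL_Vw=\partial_tw+V\cdot\nabla w+w\cdot\nabla V .
\]
Define the operators of order zero
\[
\cT_1=-4\Delta^{-1}\partial_1\partial_2\,\QQ,\qquad
\cT_2=\Delta^{-1}(\partial_1^2-\partial_2^2)\,\QQ .
\]

\begin{lem}\label{l:alg}
{\rm(i)} Every smooth matrix field $M$ satisfies
$\div M\equiv\div\sum_k(\cT_kM)\,\xi_k\otimes\xi_k$.

{\rm(ii)} If $w=\nabla^\perp\psi=\div Y$, then
\[
\LL_Vw=\div\big(\partial_tY+V\cdot\nabla Y-Y(\nabla V)^{\mathsf T}
-\psi\nabla^\perp V\big).
\]
\end{lem}

\begin{proof}
(i) For a scalar $f$,
\[
\QQ(f\xi_1\otimes\xi_1)=-\Delta^{-1}\partial_1\partial_2f,\qquad
\QQ(f\xi_2\otimes\xi_2)=\Delta^{-1}(\partial_1^2-\partial_2^2)f .
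\]
Since $4\partial_1^2\partial_2^2+(\partial_1^2-\partial_2^2)^2=\Delta^2$, the
two matrix fields in (i) have the same image under $\QQ$. Now use
\eqref{hodge}.

(ii) Summing over repeated indices and using $\div V=0$,
\[
(\partial_t+V\cdot\nabla)\partial_jY_{ij}
=\partial_j(\partial_t+V\cdot\nabla)Y_{ij}-\partial_l(Y_{ij}\partial_jV_l).
\]
Also $\nabla^\perp\psi\cdot\nabla V_i=-\div(\psi\nabla^\perp V_i)$. Add the two
identities.
\end{proof}

Given a pair of scalar functions $z=(z_1,z_2)$, define
\begin{gather*}
Z=\sum_kz_k\,\xi_k\otimes\xi_k,\qquad w=\nabla^\perp\QQ Z,\\
K=-\big(Z-(\Pi Z)\mathrm{Id}\big)(\nabla v)^{\mathsf T}
-(\QQ Z)\nabla^\perp v .
\end{gather*}
By \eqref{hodge}, Lemma~\ref{l:alg}(ii) applies with $Y=Z-(\Pi Z)\mathrm{Id}$.
The term $\div\big((D_t\Pi Z)\mathrm{Id}\big)$ is a gradient, so
\begin{equation}\label{Lw}
\LL_vw\equiv\div(D_tZ+K).
\end{equation}
The stress that the waves will supply is
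\[
S=\sum_kG_k^2A_k\,\eta_k\otimes\eta_k,\qquad
A_1=\mu z_1+h(t),\quad A_2=\mu z_2 .
\]
The number $h(t)$ is defined at each time by the energy balance
\begin{equation}\label{balance}
\int\big(|v|^2+2v\cdot w+\tr S\big)\dd x=e(t)-2\delta_{q+2}.
\end{equation}
Explicitly,
\begin{equation}\label{h}
h\int G_1^2|\eta_1|^2\dd x=e-\int|v|^2\dd x-2\delta_{q+2}
-2\int v\cdot w\dd x-\mu\sum_k\int G_k^2|\eta_k|^2z_k\dd x .
\end{equation}
By Lemma~\ref{l:phase}, the coefficient of $h$ is $1+\OO(\rho^{-4})$. Thus
$h(t)$ is a well-defined affine function of $z(t)$. Finally, set
\[
M=R+K+\sum_kG_k^2A_k\,(\eta_k\otimes\eta_k-\xi_k\otimes\xi_k).
\]
We let $z$ be the solution of
\begin{equation}\label{z}
D_tz_k+\mu G_k^2z_k=\frac\delta\rho-\cT_kM,\qquad
z_k|_{t=0}=\frac{\delta}{\rho\mu},\qquad k=1,2 .
\end{equation}

The right-hand side of \eqref{z} is an affine function of $z(t)$. Its linear
part is bounded on every Sobolev space $H^N(\TT^2)$ and depends smoothly on
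$t$. Hence \eqref{z} is a linear transport system with a bounded term of order
zero. Its Duhamel series converges in $C([0,T];H^N)$ for each $N$, since the
$n$th term has norm at most $C^{n+1}/n!$ for some $C$ depending on $N$ and the
data. So \eqref{z} has a unique solution, which is smooth in $x$ and, by the
equation, in $t$.

\begin{prop}[The corrector]\label{p:corr}
The solution of \eqref{z} satisfies
\begin{equation}\label{cancel}
\LL_vw+\div(R+S)\equiv0,
\end{equation}
and
\begin{equation}\label{w}
w=\OO(\delta^{1/2}\Gamma^{-1}),\qquad \nabla w=\OO(\mu\Gamma^{-2}).
\end{equation}
The functions $A_k$ are positive, and the amplitudes $a_k=G_k\sqrt{A_k}$
satisfy
\begin{equation}\label{a}
a_k=\OO(\delta^{1/2}),\qquad \|D_ta_k\|_0\lesssim\mu\delta^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Cancellation of the stress.}
By \eqref{Lw}, the definition of $M$, and \eqref{z},
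\begin{align*}
\LL_vw+\div(R+S)
&\equiv\div\Big(M+\sum_k(D_tz_k+G_k^2A_k)\,\xi_k\otimes\xi_k\Big)\\
&=\div\Big(M-\sum_k(\cT_kM)\,\xi_k\otimes\xi_k\Big)
+\div\big(hG_1^2\,\xi_1\otimes\xi_1\big).
\end{align*}
The first term is a gradient by Lemma~\ref{l:alg}(i). The second equals
$\nabla(hG_1^2)$, because $hG_1^2$ does not depend on $x_2$. This proves
\eqref{cancel}.

\smallskip
\textbf{Step 2: Size of the corrector.}
Integration by parts gives
\begin{equation}\label{cross}
\Big|\int v\cdot w\dd x\Big|=\Big|\int(\QQ Z)\curl v\dd x\Big|
\lesssim\Omega|z|_{0,s}.
\end{equation}
Hence \eqref{h} and \eqref{H3} give $\|h\|_0\lesssim\delta+\mu|z|_{0,s}$. We
bound the three terms of $M$ using \eqref{data}, \eqref{rules} and
Lemma~\ref{l:phase}:
\[
|M|_{N,s}\lesssim\delta\rho^{-3}+\Omega|z|_{N,s}
+\rho^{-4}\big(\delta+\mu|z|_{N,s}\big)
\lesssim\rho^{-3}\big(\delta+\mu|z|_{N,s}\big).
\]
Lemma~\ref{l:damp} with $r=s$ now yields
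\[
\mu|z|_{N,s}\lesssim\delta\rho^{-1}+\rho^{-3}\big(\delta+\mu|z|_{N,s}\big).
\]
Absorbing the last term, we find $\mu z=\OO_s(\delta/\rho)$, and then
$M=\OO_s(\delta\rho^{-3})$. By \eqref{rules},
\begin{equation}\label{sup}
\QQ Z=\OO(\delta/\mu),\qquad \cT_kM=\OO(\delta\rho^{-2}).
\end{equation}
The first bound gives \eqref{w}, since
$\lambda\delta/\mu=\delta^{1/2}\Gamma^{-1}$ and
$\lambda\delta^{1/2}\Gamma^{-1}=\mu\Gamma^{-2}$.

\smallskip
\textbf{Step 3: Positivity.}
By \eqref{sup}, the right-hand side of \eqref{z} is $\OO(\delta/\rho)$ and is
at least $\delta/(2\rho)$. Lemma~\ref{l:damp} with $r=\infty$, followed by the
equation, gives
\begin{equation}\label{zup}
\mu z_k=\OO(\delta/\rho),\qquad D_tz_k=\OO(\delta/\rho).
\end{equation}
Let $c=1/(2\max_{k,y}g_k^2(y))\le\frac12$. The function
$f=\mu z_k-c\delta/\rho$ is nonnegative at $t=0$ and satisfies
$D_tf+\mu G_k^2f\ge0$. Integrating along trajectories gives $f\ge0$, that is,
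\begin{equation}\label{zlow}
\mu z_k\ge c\delta/\rho .
\end{equation}
By \eqref{cross} and \eqref{zup}, the last three terms in \eqref{h} are bounded
by a constant times $\delta_{q+2}+\delta/\rho$, which is much smaller than
$\delta$. So \eqref{H3} gives
\begin{equation}\label{hsize}
\delta/2\le h\le4\delta .
\end{equation}

\smallskip
\textbf{Step 4: The amplitudes.}
From \eqref{ER} and \eqref{cancel} we have
\[
D_tv\equiv\div R,\qquad D_tw\equiv-w\cdot\nabla v-\div(R+S).
\]
Since $\frac{\dd}{\dd t}\int f\dd x=\int D_tf\dd x$ for every $f$, and
$\int v\cdot(w\cdot\nabla v)\dd x=0$, it follows that
\[
\frac{\dd}{\dd t}\int\big(|v|^2+2v\cdot w\big)\dd x
=2\int\big(S:\nabla v-R:\nabla w\big)\dd x .
\]
Differentiating \eqref{balance} therefore gives
\begin{align*}
h'\int G_1^2|\eta_1|^2\dd x
={}&e'-2\int\big(S:\nabla v-R:\nabla w\big)\dd x\\
&-\sum_k\int\Big(A_kD_t\big(G_k^2|\eta_k|^2\big)
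+\mu G_k^2|\eta_k|^2D_tz_k\Big)\dd x .
\end{align*}
Each term on the right is $\lesssim\mu\delta$, by \eqref{par1}, \eqref{data},
\eqref{w}, \eqref{zup}, \eqref{hsize} and Lemma~\ref{l:phase}. Thus
$|h'|\lesssim\mu\delta$. Together with \eqref{zup}--\eqref{hsize}, this shows
that
\[
\delta\lesssim A_1=\OO(\delta),\qquad
\delta/\rho\lesssim A_2=\OO(\delta/\rho),\qquad
|D_tA_k|\lesssim\mu A_k .
\]
Taking square roots and multiplying by $G_k$ proves \eqref{a}.
\end{proof}

\subsection{The waves and the new Reynolds stress}

The waves must be carried by the corrected velocity $u=v+w$. Put
$\bar D_t=\partial_t+u\cdot\nabla$. By \eqref{data} and \eqref{w}, we have
$u,\nabla u=\OO(\mu/\rho)$, so Lemma~\ref{l:damp} applies with $V=u$. Define
$\bar\Phi_k=n_k\cdot x+\bar\phi_k$ and $\bar\eta_k=\nabla^\perp\bar\Phi_k$,
where
\begin{equation}\label{barphase}
\bar D_t\bar\phi_k+\mu G_{3-k}^2\bar\phi_k=-u\cdot n_k,\qquad
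\bar\phi_k|_{t=0}=0 .
\end{equation}
Then $\bar D_t\bar\Phi_k=-\mu G_{3-k}^2\bar\phi_k$, and since $G_1G_2=0$,
\begin{equation}\label{carried}
a_k\bar D_t\bar\Phi_k=0 .
\end{equation}
Subtracting \eqref{phase} from \eqref{barphase} gives
\[
(\bar D_t+\mu G_{3-k}^2)(\bar\phi_k-\phi_k)=-w\cdot\nabla\Phi_k
=\OO(\delta^{1/2}\Gamma^{-1}).
\]
By Lemma~\ref{l:damp}, $\bar\phi_k-\phi_k=\OO(\lambda^{-1}\Gamma^{-2})$, so
\begin{equation}\label{etabar}
\bar\eta_k=\eta_k+\OO(\Gamma^{-2}).
\end{equation}

We now define
\[
\Psi=\frac{\sqrt2}{\kappa}\sum_ka_k\sin(\kappa\bar\Phi_k),\qquad
W=\nabla^\perp\Psi,\qquad \tilde v=v+w+W .
\]
These are periodic because $\kappa n_k\in2\pi\mathbb Z^2$, and $\tilde v$ is
divergence-free. Since $\nabla\bar\Phi_k=\OO(1)$ and $\lambda\le\kappa$, the
bounds \eqref{w} and \eqref{a} give
\begin{equation}\label{high}
\|\nabla^N(w+W)\|_0\lesssim\delta^{1/2}\kappa^N,\qquad N\ge0 .
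\end{equation}

\begin{prop}[Stress and energy]\label{p:stress}
There is a smooth matrix field $\tilde R$ with
$\partial_t\tilde v+\div(\tilde v\otimes\tilde v)\equiv\div\tilde R$ and
\[
\|\tilde R\|_0+\sup_t\Big|e(t)-2\delta_{q+2}-\int|\tilde v|^2\dd x\Big|
\lesssim\rho\,\delta\Gamma^{-2}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: The linear error.}
Lemma~\ref{l:alg}(ii) with $Y=\Psi J$ gives $\LL_uW=\div R^{\rm lin}$, where
\[
R^{\rm lin}=(\bar D_t\Psi)J-\Psi J(\nabla u)^{\mathsf T}-\Psi\nabla^\perp u .
\]
By \eqref{carried}, the derivative $\bar D_t$ acts only on the amplitudes in
$\Psi$. By \eqref{w} and \eqref{a},
\[
\|\bar D_ta_k\|_0\le\|D_ta_k\|_0+\|w\|_0\|\nabla a_k\|_0
\lesssim\mu\delta^{1/2}.
\]
Also $\|\Psi\|_0\lesssim\delta^{1/2}/\kappa$ and $\|\nabla u\|_0\lesssim\mu$.
Since $\int u\cdot W\dd x=-\int\Psi\curl u\dd x$, we conclude from \eqref{par1}
that
\begin{equation}\label{lin}
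\|R^{\rm lin}\|_0+\sup_t\Big|\int u\cdot W\dd x\Big|
\lesssim\frac{\mu\delta^{1/2}}{\kappa}\le\rho\,\delta\Gamma^{-2}.
\end{equation}

\smallskip
\textbf{Step 2: The oscillation error.}
The principal part of $W$ is
\[
W_0=\sqrt2\sum_ka_k\cos(\kappa\bar\Phi_k)\,\bar\eta_k,\qquad
\|W-W_0\|_0\lesssim\delta^{1/2}\lambda/\kappa .
\]
Put $\sigma_k=\sin(2\kappa\bar\Phi_k)/(2\kappa)$, so that
$\nabla^\perp\sigma_k=\cos(2\kappa\bar\Phi_k)\,\bar\eta_k$. Because $a_1a_2=0$,
\[
W_0\otimes W_0=\sum_ka_k^2\,\bar\eta_k\otimes\bar\eta_k
+\sum_ka_k^2\,\bar\eta_k\otimes\nabla^\perp\sigma_k .
\]
Recall that $S=\sum_ka_k^2\,\eta_k\otimes\eta_k$. The product rule gives
\begin{equation}\label{WW}
W\otimes W=S+\nabla^\perp\Big(\sum_k\sigma_ka_k^2\,\bar\eta_k\Big)
+R^{\rm osc},
\end{equation}
where
\[
R^{\rm osc}=(W\otimes W-W_0\otimes W_0)
+\sum_ka_k^2(\bar\eta_k\otimes\bar\eta_k-\eta_k\otimes\eta_k)
-\sum_k\sigma_k\nabla^\perp(a_k^2\,\bar\eta_k).
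\]
The middle term on the right of \eqref{WW} has zero divergence and zero mean.
By \eqref{a}, \eqref{etabar} and \eqref{par1},
\begin{equation}\label{osc}
\|R^{\rm osc}\|_0\lesssim\delta\lambda/\kappa+\delta\Gamma^{-2}
\lesssim\delta\Gamma^{-2}.
\end{equation}

\smallskip
\textbf{Step 3: Conclusion.}
By \eqref{ER}, \eqref{cancel} and \eqref{WW},
\begin{align*}
\partial_t\tilde v+\div(\tilde v\otimes\tilde v)
&\equiv\div R+\LL_vw+\div(w\otimes w)+\LL_uW+\div(W\otimes W)\\
&\equiv\div\big(w\otimes w+R^{\rm lin}+R^{\rm osc}\big).
\end{align*}
We take $\tilde R=w\otimes w+R^{\rm lin}+R^{\rm osc}$. By \eqref{balance} and
the trace of \eqref{WW},
\[
\int|\tilde v|^2\dd x=e(t)-2\delta_{q+2}
+\int\big(|w|^2+2u\cdot W+\tr R^{\rm osc}\big)\dd x .
\]
Both estimates now follow from \eqref{w}, \eqref{lin} and \eqref{osc}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

It remains to restore the frequency bound. Let $P=P_{\lambda_{q+1}}$ be the
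Fourier cutoff defined in the appendix, and set
\[
v_{q+1}=P\tilde v,\qquad
R_{q+1}=P\tilde R+v_{q+1}\otimes v_{q+1}-P(\tilde v\otimes\tilde v).
\]
This pair satisfies \eqref{ER} and \eqref{H1} at level $q+1$.

Since $\lambda\le\lambda_{q+1}/4$, we have $Pv=v$, and so
$v_{q+1}-v=P(w+W)$. Then \eqref{high} gives \eqref{incr}, and also
\[
\|v_{q+1}\|_1\le\lambda^{1-\beta}+C\delta^{1/2}\kappa
\le\lambda_{q+1}^{1-\beta}\big(\Gamma^{-2}+C'\rho^{-1}\big)
\le\lambda_{q+1}^{1-\beta}.
\]

By \eqref{data} and \eqref{high},
$\|\nabla^N\tilde v\|_0\lesssim\lambda\kappa^N$ for all $N\ge0$. We have
$\kappa/\lambda_{q+1}\lesssim\rho^{-1}$, so \eqref{cutoff} with
$N=\lceil5/\epsilon\rceil$ gives
\[
\|\tilde v-P\tilde v\|_0
+\|\tilde v\otimes\tilde v-P(\tilde v\otimes\tilde v)\|_0
\lesssim\lambda^2\rho^{-N}\le\lambda^{-3}.
\]
As $\|\tilde v\|_0\lesssim\lambda$, the cutoff changes the energy by
$\lesssim\lambda^{-2}$, and $\|R_{q+1}-P\tilde R\|_0\lesssim\lambda^{-2}$.
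Proposition~\ref{p:stress} and \eqref{par2} therefore give
\[
\|R_{q+1}\|_0+\sup_t\Big|e(t)-2\delta_{q+2}-\int|v_{q+1}|^2\dd x\Big|
\lesssim\delta_{q+2}\,\rho^{-7}.
\]
Since $b\le2$, we have $\rho^{-6}\le\lambda_{q+1}^{-3\epsilon}$, and the
remaining factor $\rho^{-1}$ absorbs the constant. This proves \eqref{H2} and
\eqref{H3} at level $q+1$. \qed

\subsection{Proof of Proposition~\ref{p:causal}}

The functions $\phi_k$, $z_k$ and $\bar\phi_k$ are the unique solutions of the
initial value problems \eqref{phase}, \eqref{z} and \eqref{barphase}. The
coefficients of these problems at time $t$ involve only $v$, $R$, $e$ and the
previously constructed functions at that time. Every other operation in the
construction is local in time. \qed

\section{Density of wild initial data}\label{s:wild}

\begin{proof}[Proof of Theorem~\ref{main1}]
By mollification, it suffices to approximate a smooth divergence-free field
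$U^{\rm in}$. Let $U$ be the smooth solution of \eqref{e:E} on $[0,T]$ with
this initial value, which exists in two dimensions \cite{MB}. Its energy $e_*$
is constant. Choose $\beta$ and $b$ as in the proof of Theorem~\ref{main0}, and
set
\[
v_0=P_{\lambda_0}U,\qquad R_0=v_0\otimes v_0-P_{\lambda_0}(U\otimes U).
\]
This pair solves \eqref{ER}, and \eqref{cutoff} gives
$\|v_0-U\|_1+\|R_0\|_0\le C_U\lambda_0^{-2}$.

Take a smooth nondecreasing $\zeta:[0,T]\to[0,\frac14]$ that vanishes on
$[0,T/2]$ and has $\zeta(T)>0$. For $0\le\tau\le1$, let
\[
e_\tau(t)=e_*+\delta_1\Big(2-\frac t{4T}-\tau\zeta(t)\Big).
\]
If $\lambda_0$ is large, then for every $\tau$ we have $|e_\tau'|\le1$, and
\eqref{H1}--\eqref{H3} hold with $q=0$ and $e=e_\tau$. The iteration produces
solutions $v^\tau\in C^\gamma(\TT^2\times[0,T])$ with the strictly decreasing
energies $e_\tau$.

These solutions are distinct, because their energies at time $T$ differ. By
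Proposition~\ref{p:causal}, they coincide on $[0,T/2]$. Their common initial
value $v^{\rm in}$ is therefore wild in $C^\gamma$. By \eqref{holder},
\[
\|v^{\rm in}-U^{\rm in}\|_{C^\gamma(\TT^2)}
\lesssim C_U\lambda_0^{-2}+\sum_{q\ge1}\lambda_q^{\gamma-\beta},
\]
and the right-hand side tends to zero as $\lambda_0\to\infty$.
\end{proof}

\appendix
\section{Analytic tools}\label{app}

The following facts are classical; see \cite{GT,Gra}. Here $\lambda\ge1$, and
all functions are defined on $\TT^2$.

\medskip
\noindent\textbf{Bernstein's inequality.}
If $f$ has frequency at most $2\lambda$, then
$\|\nabla^Nf\|_{L^\infty}\le C_N\lambda^N\|f\|_{L^\infty}$.

\medskip
\noindent\textbf{Calder\'on--Zygmund and Schauder estimates.}
The operators $\Delta^{-1}\partial_i\partial_j$, defined to vanish on
constants, are bounded on $C^\alpha$ for $0<\alpha<1$ and satisfy
\begin{equation}\label{CZ}
\|\Delta^{-1}\partial_i\partial_jf\|_{L^s}\le C_s\|f\|_{L^s},
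\qquad 1<s<\infty .
\end{equation}

\medskip
\noindent\textbf{Morrey's inequality.}
Applied on squares of side $1/\lambda$, it gives
\begin{equation}\label{morrey}
\|f\|_{L^\infty}\le C_s\lambda^{2/s}
\big(\|f\|_{L^s}+\lambda^{-1}\|\nabla f\|_{L^s}\big),\qquad 2<s<\infty .
\end{equation}
Combining these three facts with $s=2/\epsilon$, we see that if $f$ has
frequency at most $2\lambda$, then
\begin{equation}\label{CZloss}
\|\Delta^{-1}\partial_i\partial_jf\|_{L^\infty}
\le C_\epsilon\lambda^\epsilon\|f\|_{L^\infty}.
\end{equation}

\medskip
\noindent\textbf{Fourier cutoff.}
Fix a real, radial $\chi\in C_c^\infty(\mathbb R^2)$, supported in
$\{|n|\le\frac12\}$ and equal to $1$ on $\{|n|\le\frac14\}$. Let $P_\lambda$ be
the Fourier multiplier with symbol $\chi(n/\lambda)$. It is convolution at
scale $1/\lambda$ with a Schwartz function that has integral one and vanishing
higher moments. Taylor's formula therefore gives
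\begin{equation}\label{cutoff}
\|P_\lambda f\|_{L^\infty}\le C\|f\|_{L^\infty},\qquad
\|f-P_\lambda f\|_{L^\infty}\le C_N\lambda^{-N}\|\nabla^Nf\|_{L^\infty}.
\end{equation}

\end{document}
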